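\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A quadratic energy for NPNS systems near equilibrium]
{A quadratic energy for Nernst-Planck-Navier-Stokes systems near equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ions in a viscous solvent are described by the Nernst-Planck-Navier-Stokes
system. Constantin, Ignatova and Lee proved that, in bounded three dimensional
domains, small perturbations of Boltzmann states give rise to global strong
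solutions, for blocking and for uniform selective boundary conditions. We give
a short self-contained proof which treats both boundary conditions at once. It
has one main step: testing the equations with the linearized electrochemical
potentials yields a closed differential inequality for a quadratic energy. No
entropy dissipation law, Csisz\'ar-Kullback inequality or iteration over
Lebesgue exponents is used. The same inequality gives exponential convergence
when the masses of the blocked species are those of the Boltzmann state.
\end{abstract}

\maketitle

\section{Introduction}

The Nernst-Planck-Navier-Stokes (NPNS) system governs $N$ species of ions which
diffuse, drift in an electric field, and are carried by a fluid on which they
exert a force. In a bounded connected open set $\Omega\subset\mathbb R^3$ with
smooth boundary, it reads
\begin{align}
\pa_tc_i+u\cdot\na c_i&=D_i\na\cdot J_i,\qquad
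J_i=\na c_i+z_ic_i\na\Phi,\qquad i=1,\dots,N,\label{np}\\
-\varepsilon\Delta\Phi&=\rho=\textstyle\sum_iz_ic_i,\label{poisson}\\
\pa_tu+u\cdot\na u+\na\pi&=\nu\Delta u-K\rho\na\Phi,\qquad\na\cdot u=0.
\label{ns}
\end{align}
The unknowns are the concentrations $c_i$, the potential $\Phi$, the velocity
$u$ and the pressure $\pi$. The valences $z_i$ are real numbers, and $D_i$,
$\varepsilon$, $\nu$ and $K=k_BT_K$ are positive constants. Given measurable
sets $S_i\subset\pa\Omega$ and time independent functions $W$ and $\gamma_i>0$,
the boundary conditions are
\begin{equation}\label{bc}
u=0,\ \ \Phi=W\ \text{ on }\pa\Omega,\qquad
c_i=\gamma_i\ \text{ on }S_i,\qquad
J_i\cdot n=0\ \text{ on }\pa\Omega\setminus S_i.
\end{equation}
They are called \textbf{blocking} if every $S_i$ is empty, and
\textbf{uniform selective} if there are constants $Z_i>0$ with
\begin{equation}\label{unif}
\gamma_ie^{z_iW}=Z_i^{-1}\quad\text{on }S_i.
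\end{equation}
We assume \eqref{unif} throughout. It places no restriction on $Z_i$ when $S_i$
is empty, so the blocking case is included.

Weak solutions of the coupled system were constructed by Schmuck \cite{Schmuck}.
In two dimensions, global strong solutions and their convergence to equilibrium
were obtained by Bothe, Fischer and Saal \cite{BFS} for Robin conditions on
$\Phi$, and by Constantin and Ignatova \cite{CI} for Dirichlet conditions. In
three dimensions, Ryham \cite{Ryham} obtained global weak solutions for $W=0$
when both the perturbation and the charges are small. The general result near
equilibrium is due to Constantin, Ignatova and Lee
\cite[Theorems 3.1 and 4.1]{CIL}; see \cite{CILfar} for results with large data.
More recently, Abdo \cite{Abdo} proved exponential decay of solutions which are
assumed to be global and classical, and Pan and Wang \cite{PW} proved nonlinear
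stability in a two dimensional channel with small wall potentials.

This paper gives a simpler proof of the two theorems of \cite{CIL}. The original
proof, the only one we know of, tests \eqref{np} with the deviation $c_i-c_i^*$
from the steady state. This produces quadratic terms which have no sign and no
small coefficient. They are controlled by the decay of relative entropy and two
versions of the Csisz\'ar-Kullback inequality. There follow a Moser iteration in
the blocking case, a bootstrap with a uniform Gr\"onwall lemma in the selective
case, a small force argument for the Navier-Stokes equations, and an appeal to
the local theory of \cite{CI}.

We test instead with $(c_i-c_i^*)/c_i^*+z_i(\Phi-\Phi^*)$. Every quadratic term
is then dissipative or cancels, and one differential inequality controls the
ions and the fluid together (Theorem \ref{energy}). This inequality is the whole
of the global argument. We also include short proofs of local existence and
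regularity, so that only textbook facts about linear equations and Sobolev
spaces are quoted.

The functional we use is the quadratic part of the relative entropy, and it is
not new. Ben Abdallah, M\'ehats and Vauchelet \cite{BMV} used it for the
drift-diffusion-Poisson system without fluid. The closest precedent is
\cite{Ryham}, whose three dimensional result also rests on a linearized relative
entropy. Linearized free energies appear as well in \cite{HKLL,LL}, again
without fluid. The point made here is that this method needs no smallness of the
steady state, and that it applies to all the boundary conditions
\eqref{bc}--\eqref{unif}. The cancellation between ions and fluid is the
linearized form of the one in the entropy law of \cite{CI}.

\section{Preliminaries}

We write $\norm{\cdot}_r$ for the norm of $L^r(\Omega)$ and $(\cdot,\cdot)$ for
the $L^2$ product. Spaces of $X$-valued functions on $[0,T]$ are denoted
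$C(X)$, $L^2(X)$, $H^1(X)$. As in \cite{CF}, $H$ and $V$ are the closures in
$L^2$ and $H^1$ of the divergence-free test fields, $\mathbb P$ is the
projection on $H$, and $A=-\mathbb P\Delta$ is the Stokes operator, for which
$\norm{u}_{H^2}\le C\norm{Au}_2$. We set
\[
V_i=\{\phi\in H^1(\Omega):\ \phi=0\text{ a.e. on }S_i\}.
\]
The species $i$ is \emph{blocked} if $S_i$ has measure zero, that is, if
$V_i=H^1(\Omega)$.

\subsection{Boltzmann States. Perturbation Equations}

A \textbf{Boltzmann state} is a solution of
\begin{equation}\label{boltz}
c_i^*=Z_i^{-1}e^{-z_i\Phi^*},\qquad
-\varepsilon\Delta\Phi^*=\textstyle\sum_iz_ic_i^*,\qquad
\Phi^*_{|\pa\Omega}=W,\qquad\Phi^*\in W^{1,\infty}(\Omega),
\end{equation}
with constants $Z_i>0$ obeying \eqref{unif}. We fix one such state. The
assumptions of \cite{CIL} that $W\in W^{3/2,p}(\pa\Omega)$, $p>6$, and that the
valences take both signs provide these states (see \cite[Appendix A]{CI}), and
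we have no other use for them. Each $c_i^*$ is Lipschitz, bounded away from
zero, and equal to $\gamma_i$ on $S_i$. Unless stated otherwise, $C$ and
$\kappa$ denote positive constants depending only on $\Omega$, the sets $S_i$,
the parameters and the Boltzmann state.

Let $q_i=c_i-c_i^*$, $q=(q_1,\dots,q_N)$ and $\psi=\Phi-\Phi^*$. Then
$-\varepsilon\Delta\psi=\sum_iz_iq_i$ and $\psi_{|\pa\Omega}=0$. We regard
$\psi$ as a linear function of $q$. Elliptic regularity gives
\begin{equation}\label{ell}
\norm{\psi}_{H^2}+\norm{\na\psi}_6\le C\norm{q}_2,\qquad
\norm{\na\psi}_\infty\le C\norm{q}_6.
\end{equation}
The unknown is $U=(q,u)$, which we measure by
\[
|U|_0^2=\norm{q}_2^2+\norm{\na u}_2^2,\qquad
|U|_1^2=\norm{q}_{H^1}^2+\norm{Au}_2^2.
\]
Note that $|U|_0\le C|U|_1$. Because $\sum_iJ_i$ and $\rho\na\Phi$ differ by a
gradient, the problem \eqref{np}--\eqref{bc} takes the form
\begin{align}
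\langle\pa_tq_i,\phi\rangle+D_i(J_i,\na\phi)&=(c_iu,\na\phi)
\qquad\text{for all }\phi\in V_i,\label{w1}\\
\pa_tu+\nu Au+\mathbb P(u\cdot\na u)&=-K\,\mathbb P\textstyle\sum_iJ_i.
\label{w2}
\end{align}

\begin{definition}
A \emph{solution} on $[0,T]$ is a pair $U$ with
\[
q_i\in C(L^2)\cap L^2(V_i)\cap H^1(V_i'),\qquad
u\in C(V)\cap L^2(\mathcal D(A))\cap H^1(H),
\]
which satisfies \eqref{w1}--\eqref{w2} for almost every $t$. It is
\emph{strong} if in addition $c_i\in C(H^1)$ and
$\pa_tc_i,\Delta c_i\in L^2(L^2)$.
\end{definition}

For a strong solution, all the terms of \eqref{np}--\eqref{ns} are square
integrable, the equations hold almost everywhere, and \eqref{bc} holds in the
sense of traces.

For a blocked species, $\phi=1$ in \eqref{w1} shows that
$m_i=\int_\Omega q_i\,dx$ is constant in time. For the other species we put
$m_i=0$. The vector $m=(m_1,\dots,m_N)$ satisfies $|m|\le C|U(0)|_0$.

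The nonlinear terms in \eqref{w1}--\eqref{w2} are the components of $B(U,U)$,
where
\[
B(U,\widehat U)=\big((q_i\widehat u)_i,\ (q_i\na\widehat\psi)_i,\
\widehat u\cdot\na u\big).
\]
From \eqref{ell}, $H^1\subset L^6$ and $\norm{f}_3^2\le\norm{f}_2\norm{f}_6$
we obtain
\begin{equation}\label{bil}
\norm{B(U,\widehat U)}_2
\le C(\norm{q}_3+\norm{\na u}_3)(\norm{\widehat u}_6+\norm{\na\widehat\psi}_6)
\le C|U|_0^{1/2}|U|_1^{1/2}|\widehat U|_0.
\end{equation}

\subsection{Quadratic Energy}

The linearization of the electrochemical potential $\log c_i+z_i\Phi$ at the
Boltzmann state is
\[
\theta_i=\frac{q_i}{c_i^*}+z_i\psi.
\]
It has three useful properties. First, $q\mapsto\theta$ is bounded on
$L^2(\Omega)^N$ and on $\prod_iV_i$, so $\theta_i$ is admissible in \eqref{w1}.
Second, $\na c_i^*=-z_ic_i^*\na\Phi^*$ gives
$\na c_i+z_ic_i\na\Phi^*=c_i^*\na(q_i/c_i^*)$, and therefore
\begin{equation}\label{flux}
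J_i=c_i^*\na\theta_i+z_iq_i\na\psi.
\end{equation}
Third, the Poisson equation shows that $q\mapsto\theta$ is symmetric and
positive:
\begin{equation}\label{sym}
\sum_i(q_i,\widehat\theta_i)
=\sum_i\int_\Omega\frac{q_i\widehat q_i}{c_i^*}\,dx
+\varepsilon(\na\psi,\na\widehat\psi).
\end{equation}
For $\eta>0$ we define
\[
Q=\sum_i(q_i,\theta_i)+\frac1K\norm{u}_2^2,\qquad Y=Q+\eta\norm{\na u}_2^2.
\]
By \eqref{sym}, $Y$ is bounded above and below by positive multiples of
$|U|_0^2$.

\begin{theorem}\label{energy}
There are constants $\eta,\lambda,C_0>0$ such that every solution satisfies
\begin{equation}\label{main}
\frac{dY}{dt}+2\lambda Y\le C_0\big(Y^3+|m|^2\big).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{sym} and mollification in time, $Q$ and $Y$ are absolutely continuous
and $\ddt\sum_i(q_i,\theta_i)=2\sum_i\langle\pa_tq_i,\theta_i\rangle$. We test
\eqref{w1} with $\theta_i$ and \eqref{w2} with $u/K$, insert \eqref{flux}, and
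add. The transport of ions contributes $\sum_i(c_i^*u,\na\theta_i)$, and the
electric force contributes $-\sum_i(c_i^*\na\theta_i,u)$. These cancel, and
$(u\cdot\na u,u)=0$, so
\begin{equation}\label{id}
\frac12\frac{dQ}{dt}+\sum_iD_i\int_\Omega c_i^*|\na\theta_i|^2dx
+\frac\nu K\norm{\na u}_2^2
=\sum_i\Big[(q_iu-D_iz_iq_i\na\psi,\na\theta_i)-(z_iq_i\na\psi,u)\Big].
\end{equation}
Let $b=\norm{B(U,U)}_2$. The right side is at most
$Cb(\norm{\na\theta}_2+\norm{\na u}_2)$, and Young's inequality gives
\[
\frac{dQ}{dt}+\kappa\norm{\na\theta}_2^2\le Cb^2.
\]
Testing \eqref{w2} with $Au$ and using \eqref{flux} again, we find
\[
\ddt\norm{\na u}_2^2+\nu\norm{Au}_2^2\le C\big(\norm{\na\theta}_2^2+b^2\big).
\]
We fix $\eta$ small enough that these two inequalities combine to
\begin{equation}\label{diss}
\frac{dY}{dt}+\kappa\big(\norm{\na\theta}_2^2+\norm{Au}_2^2\big)\le Cb^2.
\end{equation}

It remains to see that $\na\theta$ controls $q$. If the species $i$ is not
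blocked, Poincar\'e's inequality in $V_i$ gives
$\norm{\theta_i}_2\le C\norm{\na\theta_i}_2$. If it is blocked, let
$\bar\theta_i$ be the mean of $\theta_i$ and write
$(q_i,\theta_i)=(q_i,\theta_i-\bar\theta_i)+m_i\bar\theta_i$. Here
$\norm{\theta_i-\bar\theta_i}_2\le C\norm{\na\theta_i}_2$ and
$|\bar\theta_i|\le C\norm{q}_2$. Summing over $i$ and using \eqref{sym},
\[
\kappa\norm{q}_2^2\le\sum_i(q_i,\theta_i)
\le C\norm{q}_2\big(\norm{\na\theta}_2+|m|\big).
\]
Since $q_i=c_i^*(\theta_i-z_i\psi)$, it follows that
\[
\norm{q}_{H^1}\le C\big(\norm{\na\theta}_2+\norm{q}_2\big)
\le C\big(\norm{\na\theta}_2+|m|\big).
\]
We insert this and \eqref{bil} in \eqref{diss} and obtain
\[
\frac{dY}{dt}+\kappa|U|_1^2\le C|U|_0^3|U|_1+C|m|^2
\le\frac\kappa2|U|_1^2+C\big(Y^3+|m|^2\big).
\]
As $Y\le C|U|_1^2$, this proves \eqref{main}.
\end{proof}

\subsection{Local Existence}

We use the following linear theory (see \cite[Chapter II, Section 3]{Temam}, or
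expand in eigenfunctions). Let $L$ be either $-D_i\Delta$ on
$\mathcal H=L^2$ with form domain $\mathcal V=V_i$, or $\nu A$ on
$\mathcal H=H$ with form domain $\mathcal V=V$. For $v_0\in\mathcal H$ and
$g\in L^2(\mathcal V')$, the problem $\pa_tv+Lv=g$, $v(0)=v_0$, has a unique
solution in $L^2(\mathcal V)\cap H^1(\mathcal V')$. With $C$ independent of
$T\le1$,
\begin{align}
\norm{v}_{C(\mathcal H)\cap L^2(\mathcal V)\cap H^1(\mathcal V')}
&\le C\big(\norm{v_0}_{\mathcal H}+\norm{g}_{L^2(\mathcal V')}\big),
\label{lin1}\\
\norm{v}_{C(\mathcal V)\cap L^2(\mathcal D(L))\cap H^1(\mathcal H)}
&\le C\big(\norm{v_0}_{\mathcal V}+\norm{g}_{L^2(\mathcal H)}\big),
\label{lin2}
\end{align}
the second bound holding whenever its right side is finite.

\begin{proposition}\label{local}
For every $R>0$ there is $T=T(R)\in(0,1]$ such that any data
$U(0)\in L^2(\Omega)^N\times V$ with $|U(0)|_0\le R$ give rise to a solution on
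$[0,T]$ with
\[
[U]_T:=\sup_{[0,T]}|U|_0+\Big(\int_0^T|U|_1^2\,dt\Big)^{1/2}\le CR.
\]
Solutions are unique, and they can be continued as long as $|U|_0$ stays
bounded.
\end{proposition}

\begin{proof}
Put $f_i=J_i-\na q_i=z_i(q_i\na\Phi^*+c_i\na\psi)$. Then
\eqref{w1}--\eqref{w2} read
\begin{equation}\label{heat}
\langle\pa_tq_i,\phi\rangle+D_i(\na q_i,\na\phi)=(g_i,\na\phi),\qquad
\pa_tu+\nu Au=\mathbb Pg_0,
\end{equation}
with $g_i=c_iu-D_if_i$ and $g_0=-u\cdot\na u-K\sum_if_i$. The function
$g(U)=(g_0,\dots,g_N)$ consists of a linear part, bounded in $L^2$ by $C|U|_0$,
and of constant multiples of components of $B(U,U)$. By \eqref{bil} and
H\"older's inequality in time, for $T\le1$,
\begin{equation}\label{lip}
\norm{g(U)-g(\widehat U)}_{L^2(L^2)}
\le CT^{1/4}\big(1+[U]_T+[\widehat U]_T\big)[U-\widehat U]_T.
\end{equation}
Consider the map which sends $U$ to the solution of the linear equations
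\eqref{heat} with forcing $g(U)$ and the given data. We apply \eqref{lin1} to
$q_i$ and \eqref{lin2} to $u$. Since $g(0)=0$, \eqref{lip} shows that, for $T$
small in terms of $R$, this map is a contraction of a ball $[U]_T\le CR$ in the
space $q_i\in C(L^2)\cap L^2(V_i)$, $u\in C(V)\cap L^2(\mathcal D(A))$. The same
estimate shows that two solutions which agree at some time agree for a short
time afterwards, which gives uniqueness. The last assertion holds because $T$
depends only on $R$.
\end{proof}

\section{Global Existence for Small Perturbations (Blocking and Uniform
Selective)}

\subsection{The set-up}

In the blocking case, \cite{CIL} chooses the constants $Z_i$ so that $m=0$. In
the selective case it leaves the constants of the blocked species arbitrary, and
$m$ need not vanish. The following statement allows both.

\begin{theorem}\label{global}
Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary.
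Consider \eqref{np}--\eqref{bc} with blocking or uniform selective boundary
conditions, and fix a Boltzmann state \eqref{boltz}. There are
$\delta,\lambda,C>0$, depending only on $\Omega$, the sets $S_i$, the parameters
and this state, with the following property. If $c_i(0)\in L^2(\Omega)$,
$u_0\in V$ and
\begin{equation}\label{small}
|U(0)|_0^2=\sum_{i=1}^N\norm{c_i(0)-c_i^*}_2^2+\norm{\na u_0}_2^2\le\delta,
\end{equation}
then there is a unique solution in $\Omega\times[0,\infty)$. Moreover:
\begin{enumerate}
\item[(i)] $|U(t)|_0^2\le C\big(e^{-\lambda t}|U(0)|_0^2+|m|^2\big)$ for all
$t\ge0$.
\item[(ii)] If $c_i(0)\ge0$, then $c_i\ge0$. If also $c_i(0)\in L^r$ with
$2<r<\infty$, then $\sup_{t\ge0}\norm{c_i(t)}_r<\infty$.
\item[(iii)] The solution is strong on $[\tau,T]$ for all $0<\tau<T$. It is
strong on $[0,T]$ if each $c_i(0)$ belongs to $H^1$ and equals $\gamma_i$ on
$S_i$.
\end{enumerate}
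\end{theorem}

\begin{remark}\label{compare}
This contains Theorems 3.1 and 4.1 of \cite{CIL}. There the data are
$0\le c_i(0)\in W^{2,p/2}\subset H^1\cap L^\infty$ and divergence-free
$u_0\in W_0^{1,p}$, with $p>6$. Both terms in \eqref{small} are assumed small,
and so is the energy \eqref{EK} below. The trace condition in (iii) is void in
the blocking case, and otherwise it is necessary for continuity in $H^1$ at
$t=0$.

The strong solutions of \cite{CIL} are the local solutions of \cite{CI},
continued by means of bounds on $\norm{c_i}_p$ and $\norm{u}_{H^1}$. By
uniqueness they coincide with ours, and (i) and (ii) supply these bounds. A
reader who takes that local theory as given, as \cite{CIL} does, therefore needs
only Theorem \ref{energy} and Sections \ref{s1} and \ref{s2}.
\end{remark}

\subsection{Proof of Theorem \ref{global}}

Smallness is used only in the first step. The other two apply to any solution
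for which $|U|_0$ is bounded.

\subsubsection{Global existence. Decay}\label{s1}
Let $U$ be the maximal solution given by Proposition \ref{local}, and let
$Y_*=(\lambda/C_0)^{1/2}$. As long as $Y\le Y_*$, \eqref{main} gives
$\frac{dY}{dt}+\lambda Y\le C_0|m|^2$, and so
\begin{equation}\label{decay}
Y(t)\le e^{-\lambda t}Y(0)+\frac{C_0}\lambda|m|^2.
\end{equation}
The right side is at most $C_1\delta$ for a constant $C_1$. We choose
$\delta=Y_*/(2C_1)$. Then $Y(0)\le Y_*/2$, and by continuity $Y$ never reaches
$Y_*$. Thus \eqref{decay} holds on the whole interval of existence. By
Proposition \ref{local} the solution is global and unique, and (i) follows.

\subsubsection{Nonnegativity. Uniform $L^\infty(L^r)$ bounds for $c_i$}
\label{s2}
We use convex test functions as in \cite[Section 3]{CI}, and the $L^6$ bound on
$\na\Phi$ as in \cite{CIL}. Let $M=\max c_i^*$. Let $F$ be convex and zero on
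$[0,M]$, with $F'$ Lipschitz and piecewise $C^1$. Then $F'(c_i)\in L^2(V_i)$,
and mollification in time gives
$\ddt\int F(c_i)\,dx=\langle\pa_tq_i,F'(c_i)\rangle$. The transport term
$(c_iu,\na F'(c_i))=-\int u\cdot\na F(c_i)\,dx$ vanishes. Hence \eqref{w1} and
Young's inequality give
\begin{equation}\label{convex}
\ddt\int_\Omega F(c_i)\,dx+\frac{D_i}2\int_\Omega F''(c_i)|\na c_i|^2dx
\le C\int_\Omega c_i^2F''(c_i)|\na\Phi|^2dx.
\end{equation}
For $F(s)=\min(s,0)^2$ we have $s^2F''=2F$, and $\na\Phi\in L^2(L^\infty)$ by
\eqref{ell}. So $c_i\ge0$ by Gr\"onwall's lemma.

Next let $k\ge1$ and $\sigma=(s-M)_+$, and take
$F''(s)=\min(\sigma,k)^{r-2}$. Let $w$ be the function
$\sigma\min(\sigma,k)^{r/2-1}$ evaluated at $s=c_i$. In the rest of this step,
constants may depend on $r$ and on $\sup_t|U|_0$, but not on $k$ or $t$. We have
pointwise
\[
F(c_i)\le w^2\le c_i^r,\qquad
|\na w|^2\le CF''(c_i)|\na c_i|^2,\qquad
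c_i^2F''(c_i)\le C(1+w^2).
\]
Since $\norm{\na\Phi}_6\le C$ and $\norm{w}_2\le C\norm{w}_3$, \eqref{convex}
implies
\[
\ddt\int_\Omega F(c_i)\,dx+\int_\Omega F(c_i)\,dx+\kappa\norm{w}_{H^1}^2
\le C\big(1+\norm{w}_3^2\big).
\]
Now $\int w^{4/r}dx\le\norm{c_i}_2^2\le C$. H\"older's inequality between the
exponents $4/r$ and $6$ therefore gives $\norm{w}_3\le C\norm{w}_{H^1}^\alpha$
for some $\alpha=\alpha(r)\in(0,1)$. By Young's inequality,
$\ddt\int F(c_i)\,dx+\int F(c_i)\,dx\le C$, so that
\[
\int_\Omega F(c_i(t))\,dx\le\norm{c_i(0)}_r^r+C.
\]
As $k\to\infty$, $F$ increases to $\sigma^r/(r(r-1))$. This proves (ii).

\subsubsection{Regularity of $c_i$}\label{s3}
Since $q_i(\tau)\in V_i$ for almost every $\tau$, it suffices to prove the
second assertion of (iii). As in \cite{CI}, we use the classical variable
$\tilde c=Ec_i$, where $E=e^{z_i\Phi}$. It satisfies $\na\tilde c=EJ_i$ and
$\tilde c-Z_i^{-1}\in V_i$.

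All the $\pa_tq_j$ belong to $L^2(H^{-1})$, so $\pa_t\psi\in L^2(H_0^1)$.
Together with \eqref{ell} this gives $E^{\pm1}\in C(W^{1,6})\cap H^1(L^6)$. For
$\phi\in V_i$ we may thus test \eqref{w1} with $E\phi\in C(V_i)\cap H^1(L^2)$.
We find that $v=\tilde c$ solves
\begin{equation}\label{slot}
\ddt(v,\phi)+D_i(\na v,\na\phi)=(Pv,\phi),\qquad Pv=av-h\cdot\na v,
\end{equation}
with coefficients
\[
a=z_i(\pa_t\psi+u\cdot\na\Phi)\in L^2(L^3),\qquad
h=u+D_iz_i\na\Phi\in L^2(L^\infty)\cap L^\infty(L^6).
\]
In particular $\norm{Pv}_2\le\beta(t)\norm{v}_{H^1}$ with $\beta\in L^2(0,T)$.

We regard \eqref{slot} as a linear equation with given coefficients, and split
$[0,T]$ into finitely many short intervals on which $\norm{\beta}_{L^2}$ is
small. On each of them, \eqref{lin2} and the contraction principle solve
\eqref{slot} in $Z_i^{-1}+C(V_i)$. This yields a solution $v\in C(H^1)$ on
$[0,T]$ with $v(0)=\tilde c(0)$ and $\pa_tv,\Delta v\in L^2(L^2)$.

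The difference $y=v-\tilde c$ lies in $C(L^2)\cap L^2(V_i)$, so
$Py\in L^2(L^{6/5})\subset L^2(V_i')$. We can therefore test its equation with
$y$, which gives $\ddt\norm{y}_2^2\le C(1+\beta^2)\norm{y}_2^2$. Hence $y=0$.
It follows that $c_i=E^{-1}v\in C(H^1)$, and that
\[
\pa_tc_i=E^{-1}\pa_tv-z_ic_i\pa_t\psi,\qquad
D_i\Delta c_i=\pa_tc_i+(u-D_iz_i\na\Phi)\cdot\na c_i
+\frac{D_iz_i}\varepsilon c_i\rho
\]
belong to $L^2(L^2)$. The proof of Theorem \ref{global} is complete.\qed

\begin{remark}
If $S_i$ is empty or a union of components of $\pa\Omega$, then
$\mathcal D(L)\subset H^2$ in \eqref{lin2}, and $\tilde c\in L^2(H^2)$. When
$\Phi^*\in H^2$ this gives $c_i\in L^2(H^2)$, as in the definition of strong
solutions in \cite{CILfar}. Where Dirichlet and no-flux portions of the boundary
meet, $H^2$ regularity fails in general even for the heat equation.
\end{remark}

\section{Global Existence for Small Energy}

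This section is a complement to Theorem \ref{global}. In \cite{CIL} there are
separate thresholds for $\norm{q(0)}_2$, for $\norm{\na u_0}_2$ and for
\begin{equation}\label{EK}
E_K=\frac1{2K}\norm{u_0}_2^2+\frac\varepsilon2\norm{\na\psi(0)}_2^2
+\sum_i\int_\Omega\Big(c_i(0)\log\frac{c_i(0)}{c_i^*}-c_i(0)+c_i^*\Big)dx.
\end{equation}
We have not tracked the size of $\delta$. However, the first two thresholds can
be given any values whatever, provided the third is small. The argument uses the
classical device of waiting for a time at which the strong norm is small
\cite{Leray}.

\begin{theorem}
For every $R>0$ there is $\delta_R>0$ such that, if $c_i(0)\ge0$,
$|U(0)|_0\le R$ and $E_K\le\delta_R$, then $|U(t_0)|_0^2\le\delta$ at some time
$t_0\le1$. Consequently the solution is global, satisfies \textup{(i)} with
initial time $t_0$, and satisfies \textup{(ii)} and \textup{(iii)}.
\end{theorem}

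\begin{proof}
Let $T=T(R)$ be as in Proposition \ref{local}. Define $\chi_i\in V_i$ by
$(\chi_i,\phi)_{H^1}=(q_i,\phi)$ for all $\phi\in V_i$, and let
$X=\sum_i\norm{\chi_i}_{H^1}^2+\norm{u}_2^2$. We test \eqref{heat} with $\chi_i$
and $u$. We have $(\na q_i,\na\chi_i)=\norm{q_i}_2^2-\norm{\chi_i}_{H^1}^2$, and
$\norm{g(U)}_2\le C(1+|U|_1)|U|_0$ by \eqref{bil}. Young's inequality then gives
\[
\frac{dX}{dt}+\kappa|U|_0^2\le C\big(1+|U|_1^2\big)X.
\]
Since $[U]_T\le CR$, Gr\"onwall's lemma yields $\int_0^T|U|_0^2\,dt\le C_RX(0)$.

For $s\ge0$ and $s_*>0$ we have
$s\log(s/s_*)-s+s_*\ge(\sqrt s-\sqrt{s_*})^2$, by $\log x\ge1-1/x$ with
$x=\sqrt{s/s_*}$. At $t=0$ this gives
\[
\norm{\chi_i}_{H^1}\le C\norm{q_i}_{4/3}
\le C\big\lVert\sqrt{c_i}-\sqrt{c_i^*}\big\rVert_2\,
\big\lVert\sqrt{c_i}+\sqrt{c_i^*}\big\rVert_4\le C_RE_K^{1/2}.
\]
Hence $\min_{[0,T]}|U|_0^2\le C_RE_K/T$, which is at most $\delta$ if $\delta_R$
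is small. Theorem \ref{global} applies from the time of the minimum. Thus
$|U|_0$ is bounded on $[0,\infty)$, and Sections \ref{s2} and \ref{s3} apply
from time zero.
\end{proof}

\section{Conclusion}

Near any Boltzmann state, the three dimensional NPNS system has unique global
strong solutions, for blocking and for uniform selective boundary conditions.
The reason is the identity \eqref{id}. In the scalar product given by the
second variation of the energy, the linear coupling between ions and fluid is
antisymmetric, and the remaining linear terms are coercive up to the conserved
masses. The nonlinear terms obey a single bilinear estimate of Navier-Stokes
type, and the usual small data argument then applies to the whole system.

\begin{thebibliography}{99}

\bibitem{Abdo} E. Abdo, \emph{Generalized logarithmic Sobolev inequalities on
bounded domains and exponential decay to Boltzmann states for
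Nernst-Planck-Navier-Stokes systems}, arXiv:2610.24756 (2026).

\bibitem{BMV} N. Ben Abdallah, F. M\'ehats, N. Vauchelet, \emph{A note on the
long time behavior for the drift-diffusion-Poisson system}, C. R. Acad. Sci.
Paris, Ser. I \textbf{339} (2004), 683--688.

\bibitem{BFS} D. Bothe, A. Fischer, J. Saal, \emph{Global well-posedness and
stability of electrokinetic flows}, SIAM J. Math. Anal. \textbf{46} (2014),
1263--1316.

\bibitem{CF} P. Constantin, C. Foias, \emph{Navier-Stokes Equations},
University of Chicago Press, 1988.

\bibitem{CI} P. Constantin, M. Ignatova, \emph{On the
Nernst-Planck-Navier-Stokes system}, Arch. Ration. Mech. Anal. \textbf{232}
(2019), 1379--1428.

\bibitem{CIL} P. Constantin, M. Ignatova, F.-N. Lee,
\emph{Nernst-Planck-Navier-Stokes systems near equilibrium}, Pure Appl. Funct.
Anal. \textbf{7} (2022), 175--196. Theorem numbers refer to arXiv:2008.10440.

\bibitem{CILfar} P. Constantin, M. Ignatova, F.-N. Lee,
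\emph{Nernst-Planck-Navier-Stokes systems far from equilibrium}, Arch. Ration.
Mech. Anal. \textbf{240} (2021), 1147--1168.

\bibitem{HKLL} B. Hao, F. Kong, K. F. Lam, C. Liu, \emph{Global finite-energy
weak solutions and sharp entropy decay for a Poisson-Nernst-Planck system with
interspecies drag and steric effects}, arXiv:2607.21742 (2026).

\bibitem{Leray} J. Leray, \emph{Sur le mouvement d'un liquide visqueux
emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

\bibitem{LL} T.-C. Lin, J.-H. Lyu, \emph{Two spectral scales of the
charge-conserving Poisson-Boltzmann linearization at an electroneutral
boundary-layer equilibrium: PNP stability and non-neutral perturbations},
arXiv:2612.39592 (2026).

\bibitem{PW} J. Pan, L. Wang, \emph{Stability of electrokinetic Couette states
in the Poisson-Nernst-Planck-Navier-Stokes system}, arXiv:2609.29339 (2026).

\bibitem{Ryham} R. Ryham, \emph{Existence, uniqueness, regularity and long-term
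behavior for dissipative systems modeling electrohydrodynamics},
arXiv:0910.4973 (2009).

\bibitem{Schmuck} M. Schmuck, \emph{Analysis of the
Navier-Stokes-Nernst-Planck-Poisson system}, Math. Models Methods Appl. Sci.
\textbf{19} (2009), 993--1015.

\bibitem{Temam} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in
Mechanics and Physics}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
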